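\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ex}{\mathbb{E}}
\DeclareMathOperator{\prob}{\mathbb{P}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dd}{\,d}
\newcommand{\eps}{\varepsilon}
\newcommand{\insum}{\sum\nolimits}
\newcommand{\act}{\mathcal{A}}
\newcommand{\strat}{\mathcal{X}}
\newcommand{\game}{\mathfrak{G}}
\newcommand{\modgame}{\game^{\sigma}}
\newcommand{\modv}{v^{\sigma}}
\newcommand{\eq}{x^{\ast}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Imitation with payoff shocks: a short proof]
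{Imitation with payoff shocks:\\ a short proof of the folk theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the stochastic ``folk theorem'' of \cite{MV16} for imitation dynamics with payoff shocks:
limits of interior orbits and stochastically stable states are Nash equilibria of a noise-adjusted game, and the strict equilibria of that game are stochastically asymptotically stable.
All three statements are read off from one pathwise inequality, in which the entire history of the shocks is replaced by a single random constant.
The only tools from probability are It\^o's formula and the fact that an It\^o integral with bounded integrand has mean zero.
The same inequality eliminates dominated strategies and gives an explicit basin and rate of attraction.
After one more integration, the argument also covers the second order dynamics driven by cumulative payoffs.
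\end{abstract}

\keywords{Dominated strategies; imitation; payoff shocks; replicator dynamics; stochastic stability; strict equilibria.}

\maketitle


\section{Introduction}
\label{sec:introduction}

A basic question in evolutionary game theory is whether agents who merely copy what works end up behaving rationally.
For the replicator dynamics of \cite{TJ78}, the standard answer is the so-called folk theorem \citep{HS03}:
stable states and limits of interior orbits are Nash equilibria, while strict equilibria are stable and attracting.
Its proof takes only a few lines, because the ratio of two population shares is, up to its initial value, the exponential of the accumulated payoff difference between the two strategies.

When payoffs are hit by shocks that do not average out across the population, the answer depends on how the noise enters.
The biological model of \cite{FH92} was analyzed by \cite{Cab00}, \cite{Imh05} and \cite{HI09}, and models of learning were treated by \cite{MM10}, \cite{BM17} and, with sharper conclusions, \cite{CLM25}.
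For imitation, \cite{MV16} proved that the folk theorem survives provided that the game is replaced by a noise-adjusted one.
In particular, no amount of noise destabilizes a strict equilibrium.

Two methods are commonly used for results of this kind.
The first, followed by \cite{Imh05}, \cite{HI09} and \cite{MM10}, is to construct a Lyapunov function near a strict equilibrium, to estimate its image under the generator, and to invoke a general stability theorem \citep[see][]{Kha12};
the statements in the converse direction then call for a separate argument.%
\footnote{There is also a general theory of extinction for stochastic population models, based on invariant measures on the boundary \citep{HN18}.
It addresses much more complicated attractors and is correspondingly heavier.}
The second, followed by \cite{BM17} and \cite{MV16}, is to work with payoff scores or logarithms of shares and to turn the noise into a Brownian motion by a random time change.
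Its growth is then controlled by the law of the iterated logarithm, while the probability of escape is computed from Girsanov's theorem and the Laplace transform of a Brownian hitting time.

In this paper, we show that the deterministic proof can be kept almost as it is.
Fix a small $\delta>0$ and let $D_{\delta}$ be the largest amount by which the accumulated shocks ever favor one strategy over another in excess of $\delta t$.
The deterministic formula then survives as an inequality, at the price of an error $\delta$ in the payoffs and a factor $e^{D_{\delta}}$ in the initial condition.
We need only two facts about this random constant:
\emph{a})~it is finite, which disposes of dominated strategies and non-equilibrium states;
and
\emph{b})~its tail is small uniformly in the initial state, which makes strict equilibria stable and attracting in a single step.
Both come from one elementary estimate.
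Thus, we use no time change, no change of measure, no hitting time distribution, no law of large numbers or of the iterated logarithm, no martingale convergence theorem, and no general stability theorem.

The theorems are those of \cite{MV16}, and the ingredients of our proof are not new either.
The It\^o computation that produces the adjusted game is theirs, with a precursor in \citet[Eq.~(2.3)]{HI09}.
The estimate on $D_{\delta}$ is a case of the exponential martingale inequality \citep[Theorem~1.7.4]{Mao07}, which we prove from scratch by the stopping argument of \cite{Vil39}.
That inequality was combined with stopping times by \cite{NY17} in the study of Lotka--Volterra systems, and the idea of first confining the noise to a good event and then arguing path by path also appears in discrete-time learning \citep{GVM21}.
Our contribution is the reduction of the whole analysis to one use of this estimate, made before any equilibrium or neighborhood has been chosen.

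\subsection{Paper outline}

Section~\ref{sec:model} sets up the dynamics.
In Section~\ref{sec:analysis}, we derive the pathwise inequality and deduce the elimination of dominated strategies and the folk theorem.
Section~\ref{sec:cumulative} treats cumulative payoffs, and Section~\ref{sec:discussion} treats other noise structures.
The complete proof of the folk theorem consists of Proposition~\ref{prop:main}, Lemma~\ref{lem:tail} and the proof of Theorem~\ref{thm:folk}.

\subsection{Notational conventions}

We write $X(t)$ for an orbit, $x=X(0)$ for its initial state, and $z$ for a generic state.
The quadratic variation of a process $N$ is denoted by $[N]$.
Neighborhoods are relative to the state space.
Numbered references to \cite{MV16} follow the arXiv version of December 2014.


\section{The model}
\label{sec:model}

This section collects the definitions that we need.

\subsection{Population games}

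There are finitely many populations $k$, each of unit mass and each with a finite set $\act_{k}$ of pure strategies.
We take these sets to be disjoint, and we let $\act=\bigcup_{k}\act_{k}$ and $n=\lvert\act\rvert$.
The state space is the product of simplices $\strat=\prod_{k}\Delta(\act_{k})\subseteq\R^{\act}$, and a state is \emph{interior} if all its coordinates are positive.
A \emph{population game} $\game$ assigns to each $\alpha\in\act$ a continuous payoff function $v_{\alpha}\colon\strat\to\R$.
To avoid population indices, we agree that strategies that are compared with one another belong to the same population, and that sums over $\gamma$ run over that population.

A mixed strategy $p\in\Delta(\act_{k})$ is \emph{dominated} by $p'\in\Delta(\act_{k})$ if $\sum_{\gamma}(p'_{\gamma}-p_{\gamma})v_{\gamma}>0$ on $\strat$.
It \emph{becomes extinct} along $X(t)$ if $\min_{\alpha\in\supp(p)}X_{\alpha}(t)\to0$.
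A state $\eq$ is a \emph{Nash equilibrium} if $v_{\alpha}(\eq)\geq v_{\beta}(\eq)$ for all $\alpha\in\supp(\eq)$ and all $\beta$.
It is \emph{strict} if, in addition, each population uses a single strategy and these inequalities are strict for $\beta\neq\alpha$.

\subsection{Payoff shocks and the dynamics of imitation}

Let $W_{\alpha}$, $\alpha\in\act$, be independent Wiener processes and let $\sigma_{\alpha}\colon\strat\to\R$ be continuous.
The accumulated shock and the accumulated perturbed payoff of strategy $\alpha$ are
\begin{equation}
\label{eq:payoffs}
M_{\alpha}(t)=\int_{0}^{t}\sigma_{\alpha}(X(s))\dd W_{\alpha}(s),
\qquad
\hat U_{\alpha}(t)=\int_{0}^{t}v_{\alpha}(X(s))\dd s+M_{\alpha}(t).
\end{equation}
In this notation, the stochastic replicator dynamics of \cite{MV16} read
\begin{equation}
\label{eq:SRD}
\tag{SRD}
dX_{\alpha}=X_{\alpha}\Big[d\hat U_{\alpha}-\insum_{\gamma}X_{\gamma}\dd\hat U_{\gamma}\Big],
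\end{equation}
and their \emph{noise-adjusted game} $\modgame$ has payoff functions
\begin{equation}
\label{eq:adjusted}
\modv_{\alpha}(z)=v_{\alpha}(z)-\tfrac{1}{2}(1-2z_{\alpha})\,\sigma_{\alpha}^{2}(z).
\end{equation}
An \emph{orbit} is any continuous, adapted, $\strat$-valued solution, and it is \emph{interior} if it starts at an interior state.
We fix once and for all some $K>0$ such that $\sigma_{\alpha}^{2}\leq K$ on $\strat$ for all $\alpha$.
Along every orbit, we then have
\begin{equation}
\label{eq:K}
d[M_{\alpha}-M_{\beta}]\leq 2K\dd t.
\end{equation}

\begin{remark}
\cite{MV16} take $v$ and $\sigma$ to be Lipschitz, so that exactly one orbit starts at each state.
Our estimates hold for every orbit and only use continuity.
\end{remark}


\section{Long-run rationality}
\label{sec:analysis}

In this section, we bound each population share by a single expression and then draw the consequences.

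\subsection{A pathwise inequality}

For $\delta>0$, let
\begin{equation}
\label{eq:D}
D_{\delta}=\max_{\alpha,\beta}\,\sup_{t\geq0}\,\big\{M_{\alpha}(t)-M_{\beta}(t)-\delta t\big\}.
\end{equation}
Lemma~\ref{lem:tail} shows that, whatever the initial state,
\begin{equation}
\label{eq:tail}
\prob(D_{\delta}>a)\leq n^{2}e^{-a\delta/K}
\quad\text{for all $a\geq0$.}
\end{equation}
In particular, $D_{\delta}$ is finite (a.s.).

\begin{proposition}
\label{prop:main}
Let $X(t)$ be an orbit of \eqref{eq:SRD} starting at $x\in\strat$.
Then, almost surely, for all $\alpha,\beta$ and all $t\geq0$,
\begin{equation}
\label{eq:main}
x_{\beta}\,X_{\alpha}(t)
\leq x_{\alpha}\exp\left(D_{\delta}+\delta t-\int_{0}^{t}\big(\modv_{\beta}-\modv_{\alpha}\big)(X(s))\dd s\right).
\end{equation}
\end{proposition}

\begin{proof}
Write \eqref{eq:SRD} as $dX_{\alpha}=X_{\alpha}\dd N_{\alpha}$ with $N_{\alpha}(0)=0$, and let $Y_{\alpha}=N_{\alpha}-\frac{1}{2}[N_{\alpha}]$.
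It\^o's formula gives $d(X_{\alpha}e^{-Y_{\alpha}})=0$, so $X_{\alpha}=x_{\alpha}e^{Y_{\alpha}}$ and
\begin{equation}
\label{eq:ratio}
x_{\beta}X_{\alpha}=x_{\alpha}X_{\beta}\,e^{Y_{\alpha}-Y_{\beta}}\leq x_{\alpha}\,e^{Y_{\alpha}-Y_{\beta}}.
\end{equation}
Now, $d[N_{\alpha}]=\big((1-2X_{\alpha})\sigma_{\alpha}^{2}+\sum_{\gamma}X_{\gamma}^{2}\sigma_{\gamma}^{2}\big)\dd t$.
The sums over $\gamma$, here and in $dN_{\alpha}$, are the same for $\alpha$ and $\beta$, so
\begin{equation}
d(Y_{\alpha}-Y_{\beta})=d(M_{\alpha}-M_{\beta})-\big(\modv_{\beta}-\modv_{\alpha}\big)(X)\dd t.
\end{equation}
Integrate, bound $M_{\alpha}(t)-M_{\beta}(t)$ by $D_{\delta}+\delta t$, and substitute in \eqref{eq:ratio}.
\end{proof}

No further stochastic calculus is needed in this section.

\subsection{Extinction of dominated strategies}

Our first application is Theorem~3.1 of \cite{MV16}:

\begin{theorem}
\label{thm:dominated}
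A mixed strategy that is dominated in $\modgame$ becomes extinct \textup(a.s.\textup) along every interior orbit of \eqref{eq:SRD}.
\end{theorem}

\begin{proof}
If $p'$ dominates $p$, compactness gives $\delta>0$ with $\sum_{\gamma}(p'_{\gamma}-p_{\gamma})\modv_{\gamma}\geq2\delta$ on $\strat$.
Take logarithms in \eqref{eq:main} and average with weights $p_{\alpha}p'_{\beta}$ \citep[cf.][Corollary~4.2]{HI09}.
This yields
\begin{equation}
\min_{\alpha\in\supp(p)}\log X_{\alpha}(t)
\leq\insum_{\gamma}(p_{\gamma}-p'_{\gamma})\log x_{\gamma}+D_{\delta}-\delta t,
\end{equation}
and the right-hand side tends to $-\infty$ (a.s.).
\end{proof}

\subsection{Stability of equilibrium play}

We use the same stability notions as \cite{MV16}:

\begin{definition}
\label{def:stability}
A state $\eq$ is \emph{stochastically Lyapunov stable} if, given $\eps>0$ and a neighborhood $U_{0}$ of $\eq$, there is a neighborhood $U\subseteq U_{0}$ of $\eq$ such that every orbit starting in $U$ stays in $U_{0}$ forever with probability at least $1-\eps$.
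It is \emph{stochastically asymptotically stable} if the same holds for the event that the orbit stays in $U_{0}$ forever and converges to $\eq$.
\end{definition}

We can now prove their main result \citep[Theorem~3.3]{MV16}:

\begin{theorem}
\label{thm:folk}
Under \eqref{eq:SRD}, the following hold for every $\eq\in\strat$:
\begin{enumerate}
\item
If some interior orbit converges to $\eq$ with positive probability, then $\eq$ is a Nash equilibrium of $\modgame$.
\item
Stochastic Lyapunov stability of $\eq$ implies the same conclusion.
\item
If $\eq$ is a strict equilibrium of $\modgame$, it is stochastically asymptotically stable.
\end{enumerate}
\end{theorem}

\begin{remark}
At a state where a whole population plays $\beta$, the adjustment \eqref{eq:adjusted} increases the advantage of $\beta$ over any $\alpha\neq\beta$ by $\frac{1}{2}(\sigma_{\alpha}^{2}+\sigma_{\beta}^{2})$.
Hence, Part~3 applies to every strict equilibrium of $\game$, at every noise level.
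\end{remark}

\begin{remark}
The proof gives more than is stated:
the neighborhood \eqref{eq:U} is explicit, its size is polynomial in $\eps$, and the convergence estimate \eqref{eq:rate} is exponential from time $0$ onward.
Initial states on the boundary of $\strat$ need no separate treatment.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:folk}]
In each case, we apply \eqref{eq:main} on a set where one strategy beats another by $2\delta$.

\smallskip
\paragraph{\emph{Parts 1 and 2}}
Suppose that $\eq$ is not a Nash equilibrium of $\modgame$.
Then there are strategies $\alpha,\beta$, a number $\delta>0$ and a neighborhood $V$ of $\eq$ such that
\begin{equation}
z_{\alpha}\geq\delta
\quad\text{and}\quad
\modv_{\beta}(z)-\modv_{\alpha}(z)\geq2\delta
\quad\text{for all $z\in V$.}
\end{equation}
Consider an interior orbit.
On a sample path that has $D_{\delta}<\infty$ and stays in $V$ from some time on, \eqref{eq:main} gives $X_{\alpha}(t)\to0$, which is impossible in $V$.
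The orbit therefore has probability zero of eventually staying in $V$.
This proves Part~1.
It also proves Part~2, since every neighborhood of $\eq$ contains interior states.

\smallskip
\paragraph{\emph{Part 3}}
Let $\alpha$ range over the strategies outside $\supp(\eq)$, and let $\alpha^{\ast}$ be the equilibrium strategy of the population of $\alpha$.
Given $U_{0}$, choose $r,\delta>0$ so small that the open set $B=\{z\in\strat:z_{\alpha}<r\text{ for all }\alpha\}$ lies in $U_{0}$ and $\modv_{\alpha^{\ast}}-\modv_{\alpha}\geq2\delta$ on $B$ for all $\alpha$.
Given $\eps\in(0,1)$, let $a=(K/\delta)\log(n^{2}/\eps)>0$ and
\begin{equation}
\label{eq:U}
U=\{z\in\strat:e^{a}z_{\alpha}<r\,z_{\alpha^{\ast}}\text{ for all }\alpha\}.
\end{equation}
This is a neighborhood of $\eq$ contained in $B$.

Let $x\in U$ and $\tau=\inf\{t\geq0:X(t)\notin B\}$.
By \eqref{eq:tail}, we have $D_{\delta}\leq a$ with probability at least $1-\eps$.
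On this event, \eqref{eq:main} gives
\begin{equation}
\label{eq:rate}
X_{\alpha}(t)\leq\frac{x_{\alpha}}{x_{\alpha^{\ast}}}\,e^{a-\delta t}<r\,e^{-\delta t}
\quad\text{for all $\alpha$ and all finite $t\leq\tau$.}
\end{equation}
If $\tau$ were finite, this would put $X(\tau)$ in $B$, whereas a continuous path lies outside an open set at its exit time.
Hence $\tau=\infty$, so the orbit stays in $U_{0}$ and, by \eqref{eq:rate}, converges to $\eq$.
\end{proof}


\section{The case of cumulative payoffs}
\label{sec:cumulative}

In this section, agents imitate on the basis of the accumulated payoffs $\hat U_{\alpha}$ of \eqref{eq:payoffs} instead of their increments.
This gives the second order model of \citet[Section~4]{MV16}:%
\footnote{In their Eq.~(4.5), the weight $X_{\gamma}$ is printed inside the stochastic integral.
We use the form dictated by their revision protocol, which preserves the mass of each population.
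The term concerned is common to all strategies of a population, so it cancels in the computation below.}
\begin{equation}
\label{eq:cum}
\dot X_{\alpha}=X_{\alpha}\Big[\hat U_{\alpha}-\insum_{\gamma}X_{\gamma}\hat U_{\gamma}\Big].
\end{equation}
Their Theorems~4.1 and~4.2 say that the game no longer has to be adjusted.
Since our bound on the shocks holds pathwise and on the original time scale, we can obtain both by integrating it.

\begin{theorem}
\label{thm:cum}
Under \eqref{eq:cum}, the following hold:
\begin{enumerate}
\item
If $\alpha$ is dominated by $\beta$ in $\game$ and $x_{\beta}>0$, then $X_{\alpha}(t)\to0$ \textup(a.s.\textup).
\item
All three parts of Theorem~\ref{thm:folk} are true with $\game$ in place of $\modgame$.
\end{enumerate}
\end{theorem}

\begin{remark}
Stability is meant in the sense of Definition~\ref{def:stability}, applied to orbits of \eqref{eq:cum};
these always start with $\hat U(0)=0$.
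The condition $x_{\beta}>0$ holds on interior orbits, and some such condition is needed because the vertices of $\strat$ are stationary.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:cum}]
The bound \eqref{eq:tail} only depends on \eqref{eq:K}, so it remains valid.
Solving \eqref{eq:cum} as a linear equation in $X_{\alpha}$ gives $x_{\beta}X_{\alpha}(t)=x_{\alpha}X_{\beta}(t)\exp\int_{0}^{t}(\hat U_{\alpha}-\hat U_{\beta})\dd s$.
Hence
\begin{equation}
\label{eq:main2}
x_{\beta}X_{\alpha}(t)\leq x_{\alpha}\exp\int_{0}^{t}h(s)\dd s,
\qquad
h(s)=D_{\delta}+\delta s-\int_{0}^{s}(v_{\beta}-v_{\alpha})(X(u))\dd u.
\end{equation}

If $D_{\delta}<\infty$ and $(v_{\beta}-v_{\alpha})(X(t))\geq2\delta$ for all large $t$, then $h\to-\infty$, so $X_{\alpha}(t)\to0$ provided that $x_{\beta}>0$.
This proves the first claim, and it is also the only consequence of \eqref{eq:main} that was used for Parts~1 and~2 of Theorem~\ref{thm:folk}.

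If $D_{\delta}\leq a$ and $(v_{\beta}-v_{\alpha})(X)\geq2\delta$ on $[0,t)$, then
\begin{equation}
\int_{0}^{t}h(s)\dd s\leq at-\tfrac{1}{2}\delta t^{2}\leq a'-\delta t,
\quad\text{where } a'=\frac{(a+\delta)^{2}}{2\delta}.
\end{equation}
The proof of Part~3 therefore applies on the same event $\{D_{\delta}\leq a\}$, with $a'$ in place of $a$ in \eqref{eq:U} and \eqref{eq:rate}.
\end{proof}


\section{Discussion}
\label{sec:discussion}

We close with two comments on the scope of the argument.

\subsection{Other types of shocks}

Consider any $\strat$-valued solution of
\begin{equation}
dX_{\alpha}=X_{\alpha}\big[b_{\alpha}(X)\dd t+c_{\alpha}(X)\cdot dW\big],
\end{equation}
where $W$ is a Wiener process in $\R^{d}$ and $b_{\alpha}\colon\strat\to\R$, $c_{\alpha}\colon\strat\to\R^{d}$ are continuous.
Let $M_{\alpha}(t)=\int_{0}^{t}c_{\alpha}(X)\cdot dW$, choose $K$ so that \eqref{eq:K} holds, and set $g_{\alpha}=b_{\alpha}-\frac{1}{2}\lVert c_{\alpha}\rVert^{2}$.
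In the proof of Proposition~\ref{prop:main}, we now have $dY_{\alpha}=g_{\alpha}(X)\dd t+dM_{\alpha}$, so \eqref{eq:main} holds with $g$ in place of $\modv$.
Theorems~\ref{thm:dominated} and~\ref{thm:folk} follow for the game with payoffs $g$, with no change in their proofs.

This covers correlated shocks, the model of \cite{FH92}, and that of \cite{MM10}.
It also covers the random strategy switches of \citet[Proposition~5.1]{MV16}:
with switching intensities $\eta_{\gamma\alpha}$, one has $b_{\alpha}=v_{\alpha}-\sum_{\gamma}z_{\gamma}v_{\gamma}$ and $\lVert c_{\alpha}\rVert^{2}=\sum_{\gamma\neq\alpha}z_{\gamma}^{2}\eta_{\gamma\alpha}^{2}$, so $g$ is their adjusted game up to a term common to each population.

\subsection{Sharpness of the estimate}

Little is lost by avoiding exact hitting probabilities.
If $\alpha\neq\beta$ and $\sigma_{\alpha}^{2}=\sigma_{\beta}^{2}=K$ on $\strat$, then $M_{\alpha}-M_{\beta}$ is a Brownian motion with variance $2Kt$.
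It reaches the line $a+\delta t$ with probability exactly $e^{-a\delta/K}$ \citep[Section~3.5.C]{KS91}, so the exponent in \eqref{eq:tail} cannot be improved.
This fact plays no role in our proofs.


\appendix
\section{An auxiliary estimate from stochastic analysis}

Here we prove the tail bound \eqref{eq:tail}.
The argument is classical \citep{Vil39,Mao07}.

\begin{lemma}
\label{lem:tail}
Let $M_{\alpha}$, $\alpha\in\act$, be It\^o integrals with bounded integrands that start at $0$ and satisfy \eqref{eq:K}, and define $D_{\delta}$ by \eqref{eq:D}.
Then $\prob(D_{\delta}>a)\leq n^{2}e^{-a\delta/K}$ for all $\delta>0$ and $a\geq0$.
\end{lemma}

\begin{proof}
Let $\lambda=\delta/K$ and $S_{\alpha\beta}(t)=\exp\big(\lambda(M_{\alpha}(t)-M_{\beta}(t)-\delta t)\big)$.
By It\^o's formula,
\begin{equation}
dS_{\alpha\beta}
=\lambda S_{\alpha\beta}\dd(M_{\alpha}-M_{\beta})
+\lambda S_{\alpha\beta}\Big(\tfrac{\lambda}{2}\dd[M_{\alpha}-M_{\beta}]-\delta\dd t\Big),
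\end{equation}
and the last term is nonpositive by \eqref{eq:K}.
Let $S$ be the sum of the $S_{\alpha\beta}$ over all pairs in \eqref{eq:D}, and let $\theta=\inf\{t\geq0:S(t)\geq e^{\lambda a}\}$.
Before time $\theta$, all integrands are bounded, so the It\^o integrals stopped at $\theta$ have mean zero and
\begin{equation}
e^{\lambda a}\,\prob(\theta\leq t)\leq\ex[S(t\wedge\theta)]\leq S(0)\leq n^{2}.
\end{equation}
Since $D_{\delta}>a$ forces $\theta<\infty$, letting $t\to\infty$ completes the proof.
\end{proof}


\end{document}
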